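# Sharp moment inequalities for sums of weakly dependent random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest possible $L^p$ norm of the sum of a random field over a rectangle of $\mathbb Z^d$, when the conditional expectation of each variable given the distant part of the field is bounded in $L^p$ by a prescribed function of the distance. The upper and lower bounds agree up to factors depending only on $d$, for every $p>1$, every decay function and every rectangle. This sharpens the inequalities of Blanchard, Carpentier and Zadorozhnyi and settles the optimality questions they left open. The upper bound comes from an inequality on arbitrary ordered index sets, which extends Rio's martingale inequality, with the same optimal constant, to sums with many ranges of dependence. Its proof combines duality with a greedy construction and requires no commuting filtrations.

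## 1. Introduction

Consider an integrable real random field $(X_t)_{t\in\mathbb Z^d}$ and a rectangle $\mathcal R\subset\mathbb Z^d$, and write $S_{\mathcal R}=\sum_{t\in\mathcal R}(X_t-\mathbb EX_t)$. We ask how large the moments of $S_{\mathcal R}$ can be under the following projective condition. Here $p\in(1,\infty]$, and $\varphi:\{0,1,\dots\}\to[0,1]$ is nonincreasing with $\varphi(0)=1$.

**Assumption 1** ($\mathbf{WD}(p)$). Let $\mathcal M_{t,r}=\sigma\big(X_u:\max_i(t_i-u_i)\ge r\big)$. There is a constant $M_p$ such that
$$\big\|\mathbb E[X_t\mid\mathcal M_{t,r}]-\mathbb EX_t\big\|_p\le M_p\,\varphi(r)\qquad\text{for all }t\in\mathbb Z^d,\ r\ge0.\tag{1}$$

**Remark 1.** For $p\ge2$ this is the assumption of Blanchard, Carpentier and Zadorozhnyi (2024), cited below as [BCZ]. The case $r=0$ says that $\|X_t-\mathbb EX_t\|_p\le M_p$. It is also used in their proof, and independent variables show that it cannot be omitted.

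**Remark 2.** We write $\mathbf{WD}'(p)$ for the stronger, two-sided condition in which $\mathcal M_{t,r}$ is replaced by $\sigma(X_u:\|u-t\|_\infty\ge r)$.

In dimension one, (1) is a mixingale condition in the sense of McLeish (1975), and moment bounds follow from the dyadic martingale decomposition of Peligrad, Utev and Wu (2007). In higher dimension, Dedecker (2001) proved a moment inequality based on the lexicographic order. The strongest bound known to us under $\mathbf{WD}(p)$ is Theorem 1 of [BCZ]. Let $\mathcal R$ have side lengths $N_1,\dots,N_d$, and put
$$v(r)=\prod_{i=1}^d(r\wedge N_i),\qquad m=\lfloor\log_2\max_iN_i\rfloor .$$
That theorem states, for $2\le p<\infty$, that
$$\|S_{\mathcal R}\|_p\le 8M_p\sqrt{p|\mathcal R|}\Big(2+\sum_{k=1}^{m+1}\varphi(\delta_{k-1}+1)\sqrt{v(2^k)}\Big)\tag{2}$$
for all integers $0=\delta_0\le\delta_1\le\cdots$ with $\sum_{k=1}^m\delta_k2^{-k}\le1/(4d^2)$. It also gives a sub-Gaussian analogue for $p=\infty$.

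The $\delta_k$ are the widths of strips removed along the boundaries of dyadic cells, and the constraint on them causes a loss. For a cube with $N$ points and $\varphi(r)=1\wedge r^{-d/2}$, inequality (2) gives the order $\sqrt N(\log N)^{d/2+1}$. The optimality of this logarithm is left open in Remark 3 of [BCZ]. That remark also asks for a single field that attains the long-range rates as $N\to\infty$.

We find the exact order of the best bound, simultaneously in $\varphi$, $p$ and $\mathcal R$. In particular, the critical order is $\sqrt N\log N$ in every dimension. Under long-range dependence, the factor $\sqrt p$ in (2) can be replaced by a smaller power of $p$. The range $1<p<2$ is covered as well. For each $\varphi$, one bounded stationary field attains the bound for all cubes and all $p\ge2$.

Section 2 states the results, Section 3 relates them to earlier inequalities, and Section 4 contains the main proofs.

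## 2. Main results

We write $[n]=\{1,\dots,n\}$. For a centered variable $Z$, let $\|Z\|_{\rm SG}$ be the smallest $c\ge0$ such that $\mathbb Ee^{\lambda Z}\le e^{\lambda^2c^2/2}$ for all real $\lambda$. Put $\|Z\|_{(p)}=\|Z\|_p$ for $p<\infty$, and $\|Z\|_{(\infty)}=\|Z\|_{\rm SG}$. Throughout,
$$q=p\wedge2,\qquad\kappa=1-\frac1q,\qquad C_p=\begin{cases}2^{1/p},&1<p<2,\\ \sqrt{p-1},&2\le p<\infty,\\ 1,&p=\infty.\end{cases}$$
Thus $\kappa=1/2$ when $p\ge2$. For $s\in(0,1)$, let
$$\varphi^{-1}(s)=\min\{r:\varphi(r)\le s\}\in\{1,2,\dots,\infty\}.$$
The set $\{s:\varphi^{-1}(s)>r\}$ has Lebesgue measure $\varphi(r)$. For $\mathcal R=\prod_i[N_i]$ and $1<p<\infty$, define
$$\Theta_p(\varphi,\mathcal R)=|\mathcal R|\int_0^1\Big(1\wedge\frac{p\,v(\varphi^{-1}(s))}{|\mathcal R|}\Big)^{\kappa}ds,\tag{3}$$
and set $\Theta_\infty=\Theta_2$.

**Theorem 1.** *Let $p\in(1,\infty]$. Under $\mathbf{WD}(p)$, every rectangle $\mathcal R$ satisfies*
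$$\|S_{\mathcal R}\|_{(p)}\le 9e^{d/2}M_p\,\Theta_p(\varphi,\mathcal R).$$

**Theorem 2.** *Let $\varphi$ be any decay function as above.*

1. *For every $p\in(1,\infty]$ and every rectangle $\mathcal R$, there is a stationary field satisfying $\mathbf{WD}(p)$ with $M_p=1$ such that*
$$\|S_{\mathcal R}\|_{(p)}\ge\tfrac14\,2^{-d/2}\,\Theta_p(\varphi,\mathcal R).$$
2. *There is a stationary field satisfying $\mathbf{WD}(\infty)$ with $M_\infty=1$ such that, for all $n\ge1$ and all $p\in[2,\infty]$,*
$$\|S_{[n]^d}\|_{(p)}\ge\tfrac1{10}\,3^{-d/2}\,\Theta_p(\varphi,[n]^d).$$

To compare with (2), let $2\le p<\infty$ and split the integral in (3) according to the dyadic size of $\varphi^{-1}(s)$. This gives
$$\Theta_p(\varphi,\mathcal R)\le\sqrt{p|\mathcal R|}\Big(1+\sum_{k=1}^{m+1}\varphi(2^{k-1})\sqrt{v(2^k)}\Big).$$
Up to a factor depending on $d$, Theorem 1 therefore allows the choice $\delta_k=2^k-1$ in (2), which the constraint forbids. The truncation in (3) gives a further gain for large $p$.

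**Corollary 3.** *Let $1<p<\infty$ and $N=n^d$. Denote by $W_{p,n}$ the supremum of $\|N^{-1}S_{[n]^d}\|_p$ over all fields satisfying $\mathbf{WD}(p)$ with $M_p=1$.*

1. *For fixed $p$, we have $W_{p,n}=O(N^{-\kappa})$ if and only if $\sum_{r\ge1}r^{d\kappa-1}\varphi(r)<\infty$.*
2. *If $\varphi(r)=1\wedge r^{-\alpha}$ with $\alpha>0$, and $p\le N$, then*
$$W_{p,n}\asymp\begin{cases}(p/N)^{\kappa},&\alpha>d\kappa,\\ (p/N)^{\kappa}\log(eN/p),&\alpha=d\kappa,\\ (p/N)^{\alpha/d},&\alpha<d\kappa,\end{cases}$$
*with constants depending only on $d$, $\alpha$ and $p\wedge2$.*
3. *Suppose that $\mathbf{WD}(\infty)$ holds with $M_\infty=1$ and $\varphi(r)=1\wedge r^{-\alpha}$, where $0<\alpha<d/2$. Then there is $c=c(d,\alpha)>0$ such that*
$$\mathbb P\big(|S_{[n]^d}|\ge Nx\big)\le e^2\exp(-cNx^{d/\alpha}),\qquad 0<x\le1.$$

**Proof.** By Theorems 1 and 2, $W_{p,n}$ is comparable to
$$N^{-1}\Theta_p=N^{-\kappa}\int_0^1\big(N\wedge p\,\varphi^{-1}(s)^d\big)^\kappa ds.$$
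As $n\to\infty$, the integral increases to
$$p^\kappa\int_0^1\varphi^{-1}(s)^{d\kappa}ds=p^\kappa\sum_{r\ge0}\varphi(r)\big((r+1)^{d\kappa}-r^{d\kappa}\big).$$
This proves part 1.

In part 2, $\varphi^{-1}(s)=\lceil s^{-1/\alpha}\rceil$ lies between $s^{-1/\alpha}$ and $2s^{-1/\alpha}$. With $y=p/N$, the quantity $N^{-1}\Theta_p$ is therefore within a factor $2^{d\kappa}$ of
$$y^{\alpha/d}+y^\kappa\int_{y^{\alpha/d}}^1s^{-d\kappa/\alpha}ds.$$
Evaluating the integral gives the three cases.

In part 3, part 2 provides $K=K(d,\alpha)\ge1$ with $\|S_{[n]^d}\|_p\le KN(p/N)^{\alpha/d}$ for $2\le p\le N$. Take $p=N(x/(eK))^{d/\alpha}$. If $p\ge2$, Markov's inequality bounds the probability by $e^{-p}$. If $p<2$, the claim is trivial. ∎

**Remark 3** (On optimality). Part 2 identifies the critical logarithm, and Theorem 2(2) supplies the fixed field requested in [BCZ]. For fixed $x$, the exponent in part 3 has order $N$. The sub-Gaussian bound of [BCZ] gives an exponent of order $N^{2\alpha/d}$.

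Theorem 1 is deduced from the following inequality, which involves no geometry.

**Theorem 4.** *Let $p\in(1,\infty]$, and let $(T,\preceq)$ be a finite totally ordered set. For $t\in T$, let $Y_t=\sum_kZ_{t,k}$ be a finite sum of variables in $L^p$. Suppose that there are sets $B_{t,k}\subset T$ with*
$$\mathbb E\big[Z_{t,k}\mid Y_u:\ u\preceq t,\ u\notin B_{t,k}\big]=0.\tag{4}$$
*Then*
$$\Big\|\sum_{t\in T}Y_t\Big\|_{(p)}\le\Gamma:=\max_\nu\sum_{t,k}\|Z_{t,k}\|_p\,\big(1\wedge C_p\,\nu(B_{t,k})^\kappa\big),\tag{5}$$
*where $\nu$ ranges over the probability measures on $T$. If each $u\in T$ belongs to at most $V_k$ of the sets $(B_{t,k})_{t\in T}$, then*
$$\Big\|\sum_{t\in T}Y_t\Big\|_{(p)}\le C_p\sum_kV_k^{\kappa}\Big(\sum_{t\in T}\|Z_{t,k}\|_p^q\Big)^{1/q}.\tag{6}$$

Condition (4) refers to the totals $Y_u$, and relates the pieces $Z_{t,k}$ to one another only through them. So (6) does not follow by treating each $k$ separately and adding the results.

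**Corollary 5.** *Let $(X_t)_{t\in T}$ be indexed by a finite totally ordered set, and let $\emptyset=B_{t,0}\subset B_{t,1}\subset\cdots\subset B_{t,\infty}=T$ for each $t$. Suppose that*
$$\big\|\mathbb E[X_t\mid X_u:\ u\preceq t,\ u\notin B_{t,r}]-\mathbb EX_t\big\|_p\le M_p\,\varphi(r)\qquad(t\in T,\ r\ge0).$$
*Put $V(r)=\max_u|\{t:u\in B_{t,r}\}|$. Then, for all $a\in\mathbb R^T$,*
$$\Big\|\sum_{t\in T}a_t(X_t-\mathbb EX_t)\Big\|_{(p)}\le6M_p\|a\|_{\ell^q}\int_0^1\Big(|T|^\kappa\wedge C_pV(\varphi^{-1}(s))^\kappa\Big)ds.$$
*Under $\mathbf{WD}(p)$, this applies to every finite $T\subset\mathbb Z^d$, with $V(r)\le\binom{dr}{d}$.*

## 3. Discussion and comparison to known results

### 3.1. Martingale difference fields and dependency graphs

With one piece per index and $B_{t,1}=\{t\}$, condition (4) says that $(Y_t)$ is a martingale difference sequence. For $2\le p<\infty$, inequality (6) then reads
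$$\Big\|\sum_tY_t\Big\|_p^2\le(p-1)\sum_t\|Y_t\|_p^2 .$$
This is the inequality of Rio (2009), whose constant is optimal. For $p=\infty$ it is the inequality of Azuma (1967). Strong martingale difference fields, which correspond to $\varphi(1)=0$, are thus covered with no loss in $d$.

With one piece per index and a dependency graph of maximal degree $\Delta$, one can take $V_1=\Delta+1$. This recovers the factor $\sqrt{\Delta+1}$ given by the coloring method of Janson (2004).

For $p=2$, inequality (5) is attained for any prescribed norms $z_{t,k}=\|Z_{t,k}\|_2$, provided that each $B_{t,k}$ is an interval ending at $t$. Indeed, let $\nu$ be a maximizer and let the $G_u$ be independent standard Gaussian variables. Take
$$Z_{t,k}=z_{t,k}\,\nu(B_{t,k})^{-1/2}\sum_{u\in B_{t,k}}\sqrt{\nu(u)}\,G_u,$$
or $Z_{t,k}=z_{t,k}G_t$ if $\nu(B_{t,k})=0$. Then (4) holds, and the covariance of $\sum_tY_t$ with the unit-variance variable $\sum_u\sqrt{\nu(u)}G_u$ equals $\Gamma$.

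### 3.2. Sequences and Bernoulli random fields

For stationary sequences and $p\ge2$, the inequality of Peligrad, Utev and Wu (2007) already gives the sufficiency in Corollary 3(1) and the upper bound $\sqrt N\log N$ at $\alpha=1/2$. It also controls maxima of partial sums and allows cancellation within blocks, neither of which is treated here. Bounds for sequences in smooth Banach spaces are given by Dedecker and Merlevède (2015).

El Machkouri, Volný and Wu (2013) bound sums of Bernoulli fields, that is, stationary functions of an i.i.d. field, in terms of coupling coefficients. Our upper bounds need no such representation. The examples for Theorem 2(1) are causal Bernoulli fields, so having one would not improve Theorem 1.

### 3.3. Lexicographic and two-sided projective criteria

Suppose that in (1) we condition on the variables $X_u$ with $u\le_{\rm lex}t$ and $\|u-t\|_\infty\ge r$. These are the σ-algebras used by Dedecker (2001). For $2\le p<\infty$, his inequality combined with Hölder's gives the order $\sqrt{pN}$ when $\sum_rr^{d-1}\varphi(r)<\infty$.

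Corollary 5 applies with $V(r)\le(2r-1)^d$, and requires only $\sum_rr^{d/2-1}\varphi(r)<\infty$. Dedecker's full criterion involves norms of products, and our result does not imply it. Delyon (2009) gives exponential inequalities in the same spirit as Dedecker's, in which the past of each index may be reordered.

For fixed $p\ge2$, our summability condition cannot be weakened even under the two-sided assumption, which implies the lexicographic one.

**Proposition 6.** *Let $2\le p<\infty$ and $n=2^m$ with $m\ge1$. For every $\varphi$, there is a Gaussian field satisfying $\mathbf{WD}'(p)$ with $M_p=1$ such that*
$$\|S_{[n]^d}\|_p\ge\tfrac12\,2^{-d/2}p^{-1/2}\,\Theta_p(\varphi,[n]^d).$$

### 3.4. Dependence on the dimension

We have not found the best constant in Theorem 1, but it must grow exponentially in $d$. To see this, take independent standard Gaussian variables $G_t,G'_t$, put $\beta=3^{-d/2}$, and let
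$$X_t=G_t+\sqrt{\beta2^{-d}}\sum_{u\in\{0,1\}^d}G'_{t-u}.$$
The covariance operator dominates the identity, so
$$\|\mathbb E[X_t\mid X_u:u\ne t]\|_2^2\le\sum_{u\ne t}\operatorname{Cov}(X_t,X_u)^2\le\beta^2(3/2)^d=2^{-d}.$$
Hence $\mathbf{WD}(2)$ holds with $M_2=\sqrt2$, $\varphi(1)=2^{-d/2}$ and $\varphi(2)=0$. On cubes we get $\Theta_2\le2\sqrt{2N}$, whereas
$$N^{-1}\|S_{[n]^d}\|_2^2\to1+\beta2^d=1+(4/3)^{d/2}.$$

## 4. Proof of main results

We first describe the argument for Theorem 4. Test the sum against a variable $f$ in the unit ball of the dual space. Write $f_A$ for the conditional expectation of $f$ given $(Y_u)_{u\in A}$. To compute $\mathbb E[fY_t]$, we may replace $f$ by $f_A$ for *any* set $A$ containing $t$.

We choose a set $A_t$ separately for each $t$. The choice ensures that deleting any set $B$ from $A_t$ changes $f_{A_t}$ by at most $C_p\nu(B)^\kappa$, for a single measure $\nu$ of mass at most one. Deleting $B_{t,k}$ makes the pairing with $Z_{t,k}$ vanish, and (5) follows. The sets $A_t$ need not be nested. No partition into cells is used, so there are no cell boundaries to remove.

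### 4.1. A greedy measure and a convexity inequality

The following construction is a variant of the greedy algorithm of Edmonds (1970) for polymatroids. It does not need submodularity.

**Lemma 7.** *Let $F:2^T\to[0,\infty)$ be nondecreasing for inclusion. There are a nonnegative measure $\nu$ on $T$ with $\nu(T)\le F(T)$, and sets $A_t$ with largest element $t$, such that*
$$F(A_t)-F(A_t\setminus B)\le\nu(B)\qquad\text{for all }t\in T,\ B\subset T.$$

**Proof.** Running through $T$ in increasing order, define
$$\nu(t)=\min\big\{F(A)-\nu(A\setminus\{t\}):\ \max A=t\big\},$$
and let $A_t$ be a minimizer. Then $\nu(A_t)=F(A_t)$. Moreover,
$$\nu(A)\le F(A)\qquad\text{for every }A\subset T.\tag{7}$$
For nonempty $A$ this is the definition of $\nu(\max A)$, and for $A=\emptyset$ it holds because $F\ge0$.

By (7) and monotonicity,
$$\nu(t)=F(A_t)-\nu(A_t\setminus\{t\})\ge F(A_t)-F(A_t\setminus\{t\})\ge0.$$
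Finally, (7) gives
$$F(A_t)-F(A_t\setminus B)\le\nu(A_t)-\nu(A_t\setminus B)\le\nu(B).\qquad∎$$

For $p\ge2$, the next lemma is the martingale convexity inequality of Ricard and Xu (2016). We include its short derivation.

**Lemma 8.** *Let $1<p<\infty$ and $p'=p/(p-1)$. If $f\in L^{p'}$ and $g$ is a conditional expectation of $f$, then*
$$\|f-g\|_{p'}\le C_p\big(\|f\|_{p'}^{1/\kappa}-\|g\|_{p'}^{1/\kappa}\big)^{\kappa}.$$

**Proof.** All norms here are in $L^{p'}$. Conditional expectation is a contraction, so
$$\|g+\lambda(f-g)\|\ge\|g\|\qquad\text{for all real }\lambda.\tag{8}$$

Suppose first that $p\ge2$, so that $1<p'\le2$. We use the sharp convexity inequality (Ball, Carlen and Lieb, 1994)
$$\tfrac12\big(\|x+y\|^2+\|x-y\|^2\big)\ge\|x\|^2+(p'-1)\|y\|^2.$$
It shows that the continuous function
$$\psi(\lambda)=\|g+\lambda(f-g)\|^2-(p'-1)\lambda^2\|f-g\|^2$$
is midpoint convex, hence convex. By (8), its right derivative at $0$ is nonnegative. Thus $\psi(1)\ge\psi(0)$. This is the claim, because $p'-1=1/(p-1)$.

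If $p<2$, then $1/\kappa=p'>2$. Clarkson's inequality states that
$$\big\|\tfrac{f+g}2\big\|^{p'}+\big\|\tfrac{f-g}2\big\|^{p'}\le\tfrac12\big(\|f\|^{p'}+\|g\|^{p'}\big).$$
With (8) for $\lambda=1/2$, it gives $\|f-g\|^{p'}\le2^{p'-1}\big(\|f\|^{p'}-\|g\|^{p'}\big)$, as required. ∎

### 4.2. Proof of Theorem 4

Let $S=\sum_tY_t$. For an integrable $f$ and $A\subset T$, write $f_A=\mathbb E[f\mid Y_u:u\in A]$.

Suppose that $p<\infty$, and fix $f$ with $\|f\|_{p'}\le1$. The set function
$$F(A)=\|f_A\|_{p'}^{1/\kappa}$$
is nondecreasing and bounded by one. Take $\nu$ and $(A_t)$ from Lemma 7, so that $\nu(T)\le1$. Since $f_{A_t\setminus B}$ is a conditional expectation of $f_{A_t}$, Lemma 8 gives
$$\|f_{A_t}-f_{A_t\setminus B}\|_{p'}\le C_p\,\nu(B)^\kappa\qquad(t\in T,\ B\subset T).\tag{9}$$

Since $t\in A_t$, we have
$$\mathbb E[fY_t]=\mathbb E[f_{A_t}Y_t]=\sum_k\mathbb E[f_{A_t}Z_{t,k}].\tag{10}$$
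Every element of $A_t\setminus B_{t,k}$ is $\preceq t$ and lies outside $B_{t,k}$. Hence (4) implies
$$\mathbb E[f_{A_t}Z_{t,k}]=\mathbb E\big[(f_{A_t}-f_{A_t\setminus B_{t,k}})Z_{t,k}\big].\tag{11}$$
By Hölder's inequality, the left side is at most $\|Z_{t,k}\|_p$ in absolute value. By (9), the right side is at most $C_p\nu(B_{t,k})^\kappa\|Z_{t,k}\|_p$ in absolute value.

Sum over $t$ and $k$, and enlarge $\nu$ to a probability measure. This gives $|\mathbb E[fS]|\le\Gamma$. Taking the supremum over $f$ proves (5).

For $p=\infty$ we use entropy in place of the dual norm, as in the transportation method (Marton, 1986; Bobkov and Götze, 1999). Fix $\lambda\in\mathbb R$, and put
$$f=\frac{e^{\lambda S}}{\mathbb Ee^{\lambda S}},\qquad F(A)=\mathbb E[f_A\log f_A]\ge0,\qquad h=F(T).$$
For $A'\subset A$, Pinsker's inequality gives
$$F(A)-F(A')=\mathbb E\big[f_A\log(f_A/f_{A'})\big]\ge\tfrac12\|f_A-f_{A'}\|_1^2.$$
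Lemma 7 therefore provides $\nu$ with $\nu(T)\le h$, and sets $A_t$ with $\|f_{A_t}-f_{A_t\setminus B}\|_1\le\sqrt{2\nu(B)}$. Identities (10) and (11) now yield $|\mathbb E[fS]|\le\sqrt{2h}\,\Gamma$. Consequently,
$$\log\mathbb Ee^{\lambda S}=\lambda\mathbb E[fS]-h\le|\lambda|\Gamma\sqrt{2h}-h\le\lambda^2\Gamma^2/2 .$$

Finally, $\sum_t\nu(B_{t,k})\le V_k$ for every probability measure $\nu$. Thus (6) follows from (5) by Hölder's inequality with exponents $q$ and $1/\kappa$. ∎

### 4.3. Proof of Corollary 5 and Theorem 1

We may assume that the $X_t$ are centered and that $M_p=1$. Put
$$\mathcal G_{t,r}=\sigma(X_u:u\preceq t,\ u\notin B_{t,r}),\qquad H(r)=|T|^\kappa\wedge C_pV(r)^\kappa .$$
The σ-algebras $\mathcal G_{t,r}$ decrease with $r$, and $\mathcal G_{t,\infty}$ is trivial.

Fix an integer $K$. Set $r_0=0$, $r_k=\varphi^{-1}(2^{-k})$ for $1\le k\le K$, and $r_{K+1}=\infty$. Define
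$$Z_{t,k}=a_t\big(\mathbb E[X_t\mid\mathcal G_{t,r_{k-1}}]-\mathbb E[X_t\mid\mathcal G_{t,r_k}]\big),\qquad1\le k\le K+1.$$
These variables sum to $Y_t=a_tX_t$. They satisfy (4) with the sets $B_{t,r_k}$, and $\|Z_{t,k}\|_p\le3\cdot2^{-k}|a_t|$. For every probability measure $\nu$, Hölder's inequality gives
$$\sum_t|a_t|\big(1\wedge C_p\nu(B_{t,r})^\kappa\big)\le\|a\|_{\ell^q}H(r).$$
Apply (5) and let $K\to\infty$. Since $H\circ\varphi^{-1}$ is nonincreasing, we obtain
$$\Big\|\sum_ta_tX_t\Big\|_{(p)}\le3\|a\|_{\ell^q}\sum_{k\ge1}2^{-k}H\big(\varphi^{-1}(2^{-k})\big)\le6\|a\|_{\ell^q}\int_0^1H(\varphi^{-1}(s))\,ds .$$
This is the inequality of Corollary 5.

Now assume $\mathbf{WD}(p)$, and let $T\subset\mathbb Z^d$ be finite. Order $T$ by increasing $\sum_it_i$, breaking ties arbitrarily. For $1\le r<\infty$, put
$$B_{t,r}=\{u\in T:\ u\preceq t,\ \max_i(t_i-u_i)<r\}.$$
Then $\mathcal G_{t,r}\subset\mathcal M_{t,r}$, so the hypothesis of Corollary 5 holds.

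To bound $V(r)$, fix $u$ and suppose that $u\in B_{t,r}$. The integers $y_i=r-1-(t_i-u_i)$ determine $t$. They are nonnegative, and their sum is at most $d(r-1)$. Any given $j$ of them can therefore take at most
$$\binom{d(r-1)+j}{j}\le\frac{(dr)^j}{j!}\le e^dr^j\tag{12}$$
joint values. The case $j=d$ gives $V(r)\le\binom{dr}d$, which completes the proof of Corollary 5.

If $T=\mathcal R$, apply (12) to the coordinates with $N_i>r$. Each remaining coordinate has at most $N_i$ values. Hence $V(r)\le e^dv(r)$, and this also holds for $r=\infty$. Corollary 5 with $a\equiv1$ gives
$$\|S_{\mathcal R}\|_{(p)}\le6M_p|\mathcal R|\int_0^1\Big(1\wedge C_pe^{d\kappa}\Big(\frac{v(\varphi^{-1}(s))}{|\mathcal R|}\Big)^{\kappa}\Big)ds .$$
It remains to compare constants.

- For $2\le p<\infty$, we have $C_pe^{d\kappa}\le e^{d/2}p^\kappa$.
- For $p=\infty$, we have $C_pe^{d\kappa}=e^{d/2}$.
- For $p<2$, we have $C_pe^{d\kappa}=2(e^d/2)^\kappa\le\sqrt2\,e^{d/2}$.

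Since $6\sqrt2<9$, Theorem 1 follows. ∎

### 4.4. Lower bounds

Write $N=|\mathcal R|$. Since $\|\cdot\|_{\rm SG}\ge\|\cdot\|_2$, the claims for $p=\infty$ follow from those for $p=2$, provided that the fields constructed for $p=2$ satisfy $\mathbf{WD}(\infty)$. They do, so we assume $p<\infty$.

**Proof of Theorem 2(1).** Put
$$Q(r)=\prod_i\{0,\dots,(r\wedge N_i)-1\},\qquad\Lambda=\mathcal R-Q(\infty).$$
Then $|Q(r)|=v(r)$ and $|\Lambda|\le2^dN$. Let $(\xi_u)$ be an i.i.d. field. We use stationary fields of the form
$$X_t=\int_0^1U_{t,\varphi^{-1}(s)}\,ds,\tag{13}$$
where $U_{t,r}$ is a centered function of $(\xi_u)_{u\in t-Q(r)}$ with $\|U_{t,r}\|_p\le1$.

Every such field satisfies $\mathbf{WD}(p)$ with $M_p=1$. Indeed, $\mathcal M_{t,r}$ is contained in $\sigma(\xi_u:\max_i(t_i-u_i)\ge r)$, which is independent of $U_{t,r'}$ for $1\le r'\le r$. So only the $s$ with $\varphi^{-1}(s)>r$ contribute to $\mathbb E[X_t\mid\mathcal M_{t,r}]$, and these have measure $\varphi(r)$.

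*Case $p\ge2$.* Let the $\xi_u$ be standard Gaussian, and take
$$U_{t,r}=\operatorname{sign}\Big(\sum_{u\in t-Q(r)}\xi_u\Big).$$
The field (13) then satisfies $\mathbf{WD}(\infty)$ with $M_\infty=1$. Put
$$\theta=\sqrt{p/|\Lambda|},\qquad f=\exp\Big(\theta\sum_{u\in\Lambda}\xi_u-\frac p2\Big).$$
We have $\|f\|_{p'}=\exp\big(p/(2p-2)\big)\le e$. Under the measure $f\,d\mathbb P$, each $\xi_u$ with $u\in\Lambda$ is shifted by $\theta$. Thus, for $t\in\mathcal R$,
$$\mathbb E[fU_{t,r}]=\mathbb P\big(|\xi_0|\le\theta\sqrt{v(r)}\big)\ge0.68\,\big(1\wedge\theta\sqrt{v(r)}\big)\ge0.68\cdot2^{-d/2}\Big(1\wedge\frac{p\,v(r)}N\Big)^{1/2}.\tag{14}$$
The first inequality uses the concavity of $x\mapsto\mathbb P(|\xi_0|\le x)$. Since $0.68/e>1/4$, we conclude that
$$\|S_{\mathcal R}\|_p\ge e^{-1}\mathbb E[fS_{\mathcal R}]\ge\tfrac14\,2^{-d/2}\,\Theta_p .$$

*Case $p<2$.* Put $\pi=1/|\Lambda|$. Let $\xi_u$ equal $1$ or $-1$ with probability $\pi/2$ each, and $0$ otherwise. Take
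$$U_{t,r}=(\pi v(r))^{-1/p}\sum_{u\in t-Q(r)}\xi_u .$$
Then $\|U_{t,r}\|_p\le1$, because $|j|^p\le j^2$ for integers $j$. We can write $S_{\mathcal R}=\sum_{u\in\Lambda}c_u\xi_u$, where $c_u\ge0$ and
$$\sum_uc_u=N\pi^{-1/p}\int_0^1v(\varphi^{-1}(s))^\kappa ds .$$
Restricting to the event that exactly one $\xi_u$, $u\in\Lambda$, is nonzero gives
$$\|S_{\mathcal R}\|_p\ge\mathbb E|S_{\mathcal R}|\ge\pi(1-\pi)^{|\Lambda|-1}\sum_uc_u\ge\frac Ne\int_0^1\big(\pi v(\varphi^{-1}(s))\big)^\kappa ds.$$
As $\pi\ge2^{-d-1}p/N$ and $\kappa\le1/2$, this is at least $e^{-1}2^{-(d+1)/2}\Theta_p\ge\frac142^{-d/2}\Theta_p$. ∎

**Proof of Theorem 2(2).** We average two independent fields. For the cube $[n]^d$, the first accounts for the scales up to $n$ and the second for the larger ones. Neither depends on $n$ or $p$.

Define $X^{(1)}$ by (13) with signs of Gaussian sums as above, but with $Q(r)=\{0,\dots,r-1\}^d$ for all finite $r$, and with $U_{t,\infty}=0$. As before, it satisfies $\mathbf{WD}(\infty)$ with $M_\infty=1$.

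For $\mathcal R=[n]^d$, use the same test variable $f$ with $\Lambda=\mathcal R-Q(n)$. Inequality (14) holds for $r\le n$, and $\mathbb E[fU_{t,r}]\ge0$ for all $r$. The values of $s$ with $\varphi^{-1}(s)>n$ contribute exactly $N\varphi(n)$ to (3). Therefore
$$\|S^{(1)}_{\mathcal R}\|_p\ge\tfrac14\,2^{-d/2}\big(\Theta_p-N\varphi(n)\big).\tag{15}$$

To construct $X^{(2)}$, let $\omega_0,\omega_1,\dots$ be independent and uniform on $\{0,1\}^d$. The cells of level $k\ge0$ are the cubes
$$\sum_{j<k}2^j\omega_j+2^kz+\{0,\dots,2^k-1\}^d,\qquad z\in\mathbb Z^d.$$
They form nested partitions whose law is translation invariant. Choose $\lambda_k\in[0,1]$ such that $\lambda_0\cdots\lambda_k=\varphi(2^{k+1})$ for all $k$.

Independently, give each cell a fair sign, and declare it open with probability $\lambda_k$, where $k$ is its level. Let $X^{(2)}_t$ be the sign of the smallest cell containing $t$ that is not open. If there is none, use one additional fair sign, common to all sites. This field is stationary and centered.

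Let $2^k\le r<2^{k+1}$. A site $u$ with $\max_i(t_i-u_i)\ge r$ lies outside the level-$k$ cell of $t$. So $X^{(2)}_u$ does not depend on the signs or states of the cells of levels $0,\dots,k$ that contain $t$. Averaging over these signs and states gives
$$\big|\mathbb E[X^{(2)}_t\mid\mathcal M_{t,r}]\big|\le\lambda_0\cdots\lambda_k\le\varphi(r).$$
Thus $X^{(2)}$ satisfies $\mathbf{WD}(\infty)$ with $M_\infty=1$.

Now let $2^k\le n<2^{k+1}$, and condition on the partitions. The covariance of $X^{(2)}_t$ and $X^{(2)}_u$ is the probability that they use the same sign, so it is nonnegative. Suppose that $t$ and $u$ share a level-$k$ cell. They use the same sign whenever all lower-level cells containing either of them are open. This event has probability at least $(\lambda_0\cdots\lambda_{k-1})^2\ge\varphi(n)^2$.

The cube $\mathcal R$ meets at most $3^d$ cells of level $k$, so at least $3^{-d}N^2$ ordered pairs of its sites share one. Hence
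$$\|S^{(2)}_{\mathcal R}\|_p\ge\|S^{(2)}_{\mathcal R}\|_2\ge3^{-d/2}N\varphi(n).\tag{16}$$

Take $X=(X^{(1)}+X^{(2)})/2$ with the two fields independent. By independence, $X$ satisfies $\mathbf{WD}(\infty)$ with $M_\infty=1$. By Jensen's inequality,
$$\|S_{\mathcal R}\|_p\ge\tfrac12\max_{i=1,2}\|S^{(i)}_{\mathcal R}\|_p .$$
The claim follows from (15), (16) and the inequality $\max(x/4,y)\ge(x+y)/5$ for $x,y\ge0$. ∎

**Proof of Proposition 6.** Partition $\mathcal R=[2^m]^d$ into dyadic cells of volume $w_j=2^{jd}$, for $0\le j\le m$. Let $Q_j(t)$ be the level-$j$ cell containing $t$. Put
$$b_0=1-\varphi(2),\qquad b_j=\varphi(2^j)-\varphi(2^{j+1})\quad(0<j<m),\qquad b_m=\varphi(2^m).$$
These numbers sum to one. Define $K_j=\sum_{i\le j}b_i\sqrt{w_i}$, with $K_{-1}=0$, and define $c_j\ge0$ by
$$c_j^2=\frac{K_j^2-K_{j-1}^2}{w_j}\le\frac{2b_jK_j}{\sqrt{w_j}}\le2b_j.$$
Attach an independent standard Gaussian variable $G_Q$ to each cell. Let $X_t=\sum_jc_jG_{Q_j(t)}$ on $\mathcal R$, and $X_t=0$ elsewhere. Then $\|X_t\|_2^2\le2$ and $\|S_{\mathcal R}\|_2=\sqrt N\,K_m$.

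For $a\in\mathbb R^{\mathcal R}$, write $S(a)=\sum_ua_uX_u$ and $a(Q)=\sum_{u\in Q}a_u$. Applying the Cauchy–Schwarz inequality to the subcells of $Q_j(t)$ gives
$$\|S(a)\|_2^2\ge\sum_{i\le j}c_i^2\,\frac{w_i}{w_j}\,a(Q_j(t))^2=\frac{K_j^2}{w_j}\,a(Q_j(t))^2 .$$
If $k<m$ and $a$ vanishes on $Q_k(t)$, it follows that
$$|\mathbb E[X_tS(a)]|\le\sum_{j>k}c_j^2\,|a(Q_j(t))|\le2\sum_{j>k}b_j\,\|S(a)\|_2=2\varphi(2^{k+1})\|S(a)\|_2 .$$

Gaussian conditional expectations are orthogonal projections. So for $2^k\le r<2^{k+1}$, the conditional expectation of $X_t$ given $(X_u)_{\|u-t\|_\infty\ge r}$ has $L^2$ norm at most $2\varphi(r)$. For $r\ge2^m$ it vanishes. Since it is Gaussian, $\mathbf{WD}'(p)$ holds with $M_p=2\|G\|_p$, where $G$ is standard Gaussian.

Finally, $(0,1)$ splits into intervals of lengths $b_j$ on which $v(\varphi^{-1}(s))\le2^dw_j$. Hence $\Theta_p\le2^{d/2}\sqrt{pN}\,K_m$, while $\|S_{\mathcal R}\|_p=\|G\|_p\sqrt N\,K_m$. Dividing the field by $2\|G\|_p$ proves the proposition. ∎
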